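\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Large one-loop Pfaffians and flattened large-field inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the backreaction of a KKLT modulus on large-field inflation when the
one-loop Pfaffian is an arbitrary holomorphic function of the inflaton. We reduce the
problem exactly at finite volume and, for slowly varying Pfaffians, obtain necessary and
sufficient conditions for modulus stability and for a monotonic potential. For large
instanton actions and any number of moduli, the Pfaffians become part of the K\"ahler
potential of the inflaton. A Pfaffian that grows away from the vacuum flattens the
potential while improving stability, and its coefficient may be as large as the instanton
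action. This evades the limit $r\gtrsim0.05$ found for constant Pfaffians, which current
data exclude. At 57 $e$-folds a polynomial example gives $n_{\rm s}\approx0.973$ and
$r\approx0.011$. An exponential example, with a coefficient ten times its earlier upper
bound, gives $n_{\rm s}\approx0.965$ and $r\approx0.029$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Large-field inflation in string theory has to pass two tests. The moduli must remain
stabilized over a super-Planckian excursion, and the potential must be flat enough to agree
with the Cosmic Microwave Background (CMB). Planck, SPT, ACT and BICEP/Keck together give
\cite{Balkenhol}
\begin{align}\label{data}
r<0.034\ \ (95\%\ \text{CL})\,,\qquad n_{\rm s}=0.9682\pm0.0032\,,
\end{align}
and adding DESI data moves the tilt to $n_{\rm s}=0.9728\pm0.0029$.

The response of heavy fields tends to flatten an inflaton potential \cite{Dong}. If the
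heavy field is the volume, however, the energy that causes the flattening also drives
decompactification. The standard setting for this competition is KKLT stabilization
\cite{KKLT} with a shift-symmetric inflaton. In Planck units,
\begin{subequations}\label{model}
\begin{align}
K&=-3\log(T+\bar T)+\tfrac12(\Phi+\bar\Phi)^2\,,\\
W&=P(\Phi)+A(\Phi)e^{-\alpha T}\,,\qquad P=W_0+\mu\Phi^2\,,
\end{align}
\end{subequations}
with an uplift $V_{\rm up}=e^K\Delta$ that cancels the vacuum energy.

For constant $A$, Buchm\"uller et al.\ found $r\gtrsim0.05$ in this and two other
stabilization schemes \cite{Buchmuller}. Ruehle and Wieck \cite{RW} let the Pfaffian $A$
depend on $\Phi$. They studied polynomial, exponential and periodic functions numerically,
at one choice of $\alpha$, $W_0$ and $\mu$, and obtained upper bounds on the one-loop
coefficient $\delta$. Their lowest tensor-to-scalar ratio is $r\approx0.048$. Kim and
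McAllister later computed the Pfaffian in a D7-brane model and used the periodic bound of
\cite{RW} to argue that it spoils inflation \cite{KM}. In related monodromy models,
corrections from the Dirac-Born-Infeld action give $r\approx0.04$ \cite{Landete}, and a
recent scan of the Large Volume Scenario finds a minimum of $r\approx0.047$ \cite{Cicoli}.
All of these values exceed \eqref{data}.

Here we treat \eqref{model} analytically for arbitrary $A$. The case-by-case bounds of
\cite{RW} are replaced by the exact equations \eqref{valley} and \eqref{slope}, and by the
criteria \eqref{stab} and \eqref{mono} that follow for slowly varying Pfaffians. They show
that a growing Pfaffian flattens the potential and stabilizes the modulus at the same time.
We use this to bring \eqref{model} into agreement with \eqref{data}, with $r$ about four
times smaller than the values above. To our knowledge these are the first such examples in
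this class. Like \cite{RW}, we work in the effective theory and do not construct a
compactification.

Section~\ref{gen} contains the general solution. We apply it to polynomials in
Section~\ref{pol}, and to exponentials and periodic functions in Section~\ref{exp}.
Section~\ref{sum} collects the results and their limitations.

\section{General Pfaffians}\label{gen}

\subsection{Motivation}

Stabilization fixes the product $Ae^{-\alpha T}$, so a change of $A$ is mostly absorbed by a
shift of $T$. This adiabatic shift is familiar from D3-brane inflation
\cite{Baumann,KrausePajer}. It suggests using the product as a variable instead of
expanding $T$ about its vacuum value. For constant $A$ the stationarity condition is known
to be a quadratic equation, cf.\ Eq.~(3.22) of \cite{Buchmuller}. We first extend that
condition to arbitrary $A$, keeping all four real fields.

\subsection{Exact backreaction}

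We write $\Phi=\xi+is$ and $T=t+i\sigma$, so that the inflaton of \cite{RW} is
$\varphi=\sqrt2\,s$. Define
\begin{align}
x=2\alpha t\,,\qquad Z=-\frac x3Ae^{-\alpha T}\,,\qquad z=|Z|\,,\qquad
L=\frac{\partial_\Phi A}{A}+2\xi\,.
\end{align}
Then $W=P-3Z/x$ and $K^{T\bar T}|D_TW|^2=3|W-Z|^2$. The full potential is
\begin{align}\label{V}
V=e^{2\xi^2}\Big(\frac\alpha x\Big)^3B\,,\qquad
B=\Delta+|F|^2-6\re(Z\bar P)+3\Big(1+\frac6x\Big)z^2\,,
\end{align}
where $F=D_\Phi W=\partial_\Phi P+2\xi P-3LZ/x$.

Let $D=\Delta+|F|^2$ and $\Gamma=-\bar FLZ$. For any holomorphic $P$ and $A\neq0$, the
potential is stationary in $T$ if and only if
\begin{align}\label{valley}
Z\bar P=\Big(1+\frac3x\Big)z^2+\frac{D+\re\Gamma}{x+4}+\frac{i\im\Gamma}{x}\,,
\end{align}
and at such a point
\begin{align}\label{B}
B=\frac{(x-2)D-6\re\Gamma}{x+4}-3z^2\,.
\end{align}
To derive this, vary $x$ and $Z$ independently, with $dZ=\epsilon Z$:
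\begin{align}\label{dB}
dB=6\re\Big\{\epsilon\Big[-Z\bar P+\Big(1+\frac6x\Big)z^2+\frac\Gamma x\Big]\Big\}
-\frac{6(3z^2+\re\Gamma)}{x^2}\,dx\,.
\end{align}
A shift of $\sigma$ has imaginary $\epsilon$ and gives the imaginary part of
\eqref{valley}. A shift of $x$ has $\epsilon=-(\frac12-\frac1x)dx$. Including the prefactor
in \eqref{V}, it gives
\begin{align}\label{Vx}
\partial_xV=3e^{2\xi^2}\alpha^3\,\frac{x+4}{x^4}
\Big[\re(Z\bar P)-\Big(1+\frac3x\Big)z^2-\frac{D+\re\Gamma}{x+4}\Big]\,,
\end{align}
whose vanishing is the real part. Inserting \eqref{valley} in \eqref{V} yields \eqref{B}.
On the valley \eqref{valley} the first term of \eqref{dB} equals $-6C\re\epsilon$, where
\begin{align}\label{C}
C=\frac{D+\re\Gamma}{x+4}-\frac{3z^2+\re\Gamma}{x}
=\frac1{x-2}\Big[B+\frac{6z^2+2\re\Gamma}{x}\Big]\,.
\end{align}

Our explicit examples have $P>0$ and $A<0$ on the line $\xi=0$. The reflection
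$(\xi,\sigma)\to-(\xi,\sigma)$ is then a symmetry, and $\xi=\sigma=0$ is an exact
truncation. Let primes denote $d/ds$, let $x_0,z_0,s_0$ be the vacuum values, and put
\begin{align}
a=\log\frac{A(is)}{A(is_0)}\,,\qquad f=-P'+\frac{3za'}x\,.
\end{align}
We have $F=if$ and $\Gamma=zfa'$, so the valley $x(s)$, $z(s)$ solves
\begin{align}\label{real}
zP=\Big(1+\frac3x\Big)z^2+\frac{\Delta+f^2+zfa'}{x+4}\,,\qquad
z=z_0\,\frac x{x_0}\,e^{a-(x-x_0)/2}\,.
\end{align}
Since $\partial_xV=0$, the slope along the valley can be computed at fixed $x$, where
$\epsilon=a'ds$. The exact result is
\begin{align}\label{slope}
U\equiv\frac{V'}V=\frac1B\Big[-6zP'-6Ca'+2f\Big(\frac{3za''}x-P''\Big)\Big]\,.
\end{align}
The kinetic term on the valley is $G(\partial s)^2$ with $G=1+\frac34(x'/x)^2$. At first
order in slow roll,
\begin{align}\label{obs}
N=\int\frac{2G}{U}\,ds\,,\qquad r=\frac{4U^2}G\,,\qquad
n_{\rm s}-1=\frac1G\Big(U'-\frac{U^2}2-\frac{UG'}{2G}\Big)\,.
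\end{align}

We also need the masses of the truncated fields. Trade $\sigma$ for $\theta=\arg Z$. At
fixed $x$ and $s$, holomorphy gives $Z=z\exp(i\theta-a''\xi^2/2+\dots)$ and
$iF=P'(s-i\xi)-3Za'(s-i\xi)/x+2i\xi W$. For quadratic $P$, the part of $e^{2\xi^2}B$ of
second order in $\xi$ and $\theta$ is therefore
\begin{align}\label{Q}
Q={}&(2B+3Ca''+3zP'')\xi^2+6zP'\xi\theta+3z\Big(P-\frac{fa'}x\Big)\theta^2
+\Big[\Big(2W-P''+\frac{3za''}x\Big)\xi-\frac{3za'}x\theta\Big]^2\nonumber\\
&-2f\Big[\Big(2P'+\frac{3za'''}{2x}\Big)\xi^2+\frac{3z}x(2-a'')\xi\theta\Big]\,.
\end{align}

\subsection{Slowly varying Pfaffians}\label{slow}

Now drop the reality condition. Assume instead that $|\partial_\Phi A/A|\le\lambda$ and
$|\partial_\Phi P|\le\lambda W_0$ in a strip of fixed width around the trajectory, with
$\lambda\ll1$. The total change of $A$ may still be large, and we do not expand in $1/x$.
Define
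\begin{align}\label{Pi}
\Pi(x)=\frac{x+3}3|A|e^{-x/2}+\frac{3\Delta\,e^{x/2}}{x(x+4)|A|}\,,\qquad
P_{\rm c}(|A|)=\min_{x>1}\Pi(x)\,,
\end{align}
with $A$ and $P$ evaluated at $\Phi=is$. We take $|A|\gg|P|$, as KKLT stabilization
requires. To leading order in $\lambda$, and where $V\ge0$, the following holds.

\begin{enumerate}
\item The modulus has a minimum, which is then unique in $x>1$, if and only if
\begin{align}\label{stab}
|P|>P_{\rm c}(|A|)\,.
\end{align}
The threshold $P_{\rm c}$ strictly decreases as $|A|$ grows.
\item The potential increases with $s$ if and only if
\begin{align}\label{mono}
(\log|A|)'<\frac{2\mu sz}{C}\,,\qquad
C=\frac{B+6z^2/x}{x-2}>0\,,\qquad B=\Delta\,\frac{x-2}{x+4}-3z^2\,.
\end{align}
\item The saxion $\xi$ has squared mass $2V+4e^K|W|^2>6H^2$.
\end{enumerate}

To show this, first set $\lambda=0$ at given $|A|$ and $|P|$. With $\theta=\arg(Z\bar P)$,
Eq.~\eqref{V} becomes
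\begin{align}\label{V0}
V^{(0)}=e^{2\xi^2}\Big(\frac\alpha x\Big)^3
\Big[\Delta-6z|P|\cos\theta+3\Big(1+\frac6x\Big)z^2+4\xi^2|W|^2\Big]\,.
\end{align}
This has a non-degenerate minimum at $\xi=\theta=0$, with the saxion mass stated above.
By \eqref{Vx}, $\partial_xV^{(0)}$ there has the sign of $|P|-\Pi(x)$. The first term
$\Pi_1$ in \eqref{Pi} is strictly convex for $x>1$, and the second term $\Pi_2$ is
log-convex. Since $\Pi>|P|$ at $x=1$ and at large $x$, there is one minimum and one barrier
when \eqref{stab} holds, and no minimum otherwise. At the minimum of $\Pi$,
\begin{align}
\Pi_1\Big(\frac12-\frac1{x+3}\Big)=\Pi_2\Big(\frac12-\frac1x-\frac1{x+4}\Big)\,.
\end{align}
Hence $\Pi_1<\Pi_2$, and $dP_{\rm c}/d\log|A|=\Pi_1-\Pi_2<0$.

Next restore $\lambda$. By Cauchy's estimates, all derivatives of $\log A$ and $P/W_0$ are
$\mathcal O(\lambda)$ in a narrower strip. Thus $V-V^{(0)}$ and its derivatives are
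$\mathcal O(\lambda)$. On $\xi=0$ the difference is $(\alpha/x)^3|F|^2=\mathcal O(\lambda^2)$.
Away from the endpoint $|P|=P_{\rm c}$, the implicit function theorem shows that the minimum
in $(x,\theta,\xi)$ persists and moves by $\mathcal O(\lambda)$. Its value and its
$s$-derivative change by $\mathcal O(\lambda^2)$. Therefore
\begin{align}
V'=6\Big(\frac\alpha x\Big)^3\big[2\mu sz-C(\log|A|)'\big]+\mathcal O(\lambda^2)\,,
\end{align}
which proves \eqref{mono}. Only $|A|$ enters, and its growth lowers both the slope and the
stability threshold.

For a Minkowski vacuum at $s_0=0$, Eqs.~\eqref{valley} and \eqref{B} with $F=0$ give
\begin{align}\label{vac}
\Delta=3z_0^2\,\frac{x_0+4}{x_0-2}\,,\qquad
W_0=z_0\Big(1+\frac3{x_0}+\frac3{x_0-2}\Big)\,.
\end{align}
As a check, take $x_0=8\pi$, $W_0/\mu=400$ and $A\propto1+\Phi/3$, as in \cite{RW}.
Condition \eqref{stab} fails at $x\approx31$ and $P\approx0.69z_0$, that is, at
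$\varphi\approx18.9$. The numerical value in \cite{RW} is $\varphi\approx19$. For constant
$A$ we find $18.3$, so the endpoint does depend weakly on the Pfaffian.

\subsection{Large Pfaffians and several moduli}\label{large}

A second limit covers Pfaffians whose logarithm is comparable to the instanton action.
Consider any K\"ahler potential $K(T_i,\bar T_i,\Phi,\bar\Phi)$ and one instanton per
modulus,
\begin{align}
W=P(\Phi)+\sum_iA_i(\Phi)e^{-\alpha_iT_i}\,,\qquad
A_i=\alpha_i^{-1}e^{\alpha_i\Theta_i(\Phi)}\,.
\end{align}
Let $\alpha_i\to\infty$ at fixed $K$, $P$, $\Theta_i$ and $\Delta$. We claim that
integrating out all $T_i$ leaves a supergravity theory with
\begin{align}\label{Khat}
\hat K=K\big|_{T_i=\Theta_i(\Phi)}\,,\qquad\hat W=P\,,\qquad
\hat V_{\rm up}=e^{\hat K}\Delta\,,
\end{align}
up to $\mathcal O(1/\alpha_i)$, provided the numbers $Y_i^*$ defined below are non-zero.
Heavy multiplets cannot in general be eliminated holomorphically in supergravity
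\cite{deAlwis}, so this needs a derivation.

Use $Y_i=e^{-\alpha_i(T_i-\Theta_i)}$ as coordinates. On compact sets with $Y_i\ne0$ we have
$T_i=\Theta_i+\mathcal O(1/\alpha_i)$ and $W=P+\mathcal O(1/\alpha_i)$. Moreover,
$dW=dP-\sum_iY_i\nu_i$ exactly, where $\nu_i=dT_i-d\Theta_i$. It follows that
\begin{align}
V=e^{\hat K}\Big(\big\|dP+P\,\partial K-\textstyle\sum_iY_i\nu_i\big\|^2
-3|P|^2+\Delta\Big)+\mathcal O(1/\alpha_i)\,,
\end{align}
with the same error for derivatives in $Y_i$ and $\Phi$. The norm is that of the inverse
K\"ahler metric on the submanifold $\Sigma=\{T_i=\Theta_i(\Phi)\}$.

The $\nu_i$ are a basis of the covectors that annihilate the tangent space of $\Sigma$.
The squared norm therefore has a unique, non-degenerate minimum at some $Y_i^*$. Its value
there is the squared norm of the restriction $dP+P\,\partial\hat K$ in the induced metric
$\partial\bar\partial\hat K$. This is the F-term of \eqref{Khat}. By the implicit function
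theorem the minimum persists at large finite $\alpha_i$. The kinetic term converges to the
induced one, which completes the derivation.

For the model \eqref{model} we obtain, up to a constant,
\begin{align}
\hat K=\tfrac12(\Phi+\bar\Phi)^2-3\log X\,,\qquad
X=1+\frac{\log|A/A_0|}{\alpha t_0}\,,
\end{align}
where $A_0=A(0)$. If $\Theta/t_0$ and $P/W_0$ vary on a scale $1/\lambda\gg1$, the argument
of Section~\ref{slow} again gives $\xi=\mathcal O(\lambda)$. With $\Delta=3W_0^2$,
\begin{align}\label{master}
V=\frac{3W_0^2}{(2t_0)^3}\Big[\frac{y(2-y)}{X^3}
+\mathcal O\Big(\lambda^2,\frac1{\alpha t_0}\Big)\Big]\,,\qquad y=\frac{\mu s^2}{W_0}\,.
\end{align}
For $X=1$ this is the potential of \cite{Buchmuller}, which flattens only on approaching
destabilization at $y=1$. The factor $X^{-3}$ acts even for $y\ll1$. In the regime
$\lambda^2,1/\alpha t_0\ll y\ll1$, which we call the scaling regime, $V\propto s^2/X^3$.
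At realistic volumes the corrections to \eqref{master} matter, so our parameter examples
use the exact equations.

\section{Polynomial Pfaffians}\label{pol}

\subsection{Motivation}

Known instanton prefactors are polynomials raised to a power, which is four in the examples
of \cite{Buchbinder,Cvetic}. The numerical study in \cite{RW} kept only the lowest
non-constant term. Since \eqref{master} depends on $\log|A|$, the power matters once that
term is of order one. We keep it and take
\begin{align}
A=A_0(1+\delta\Phi^m)^p\,.
\end{align}

\subsection{Backreaction and large-field inflation}

\subsubsection{Generalities}

On the trajectory $|A/A_0|^2=(1+2w\cos\beta+w^2)^p$, where $w=|\delta|s^m$ and
$\beta=\arg\delta+m\pi/2$. For $\delta>0$, $\cos\beta$ equals $1$, $0$ or $-1$ according
to whether $m$ is divisible by four, odd, or congruent to two modulo four. By \eqref{mono}
the first two cases are flattened, and the third is steepened for $w<1$. This explains the
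three classes in \cite{RW}. It also shows that any $m$ can fall in any class, depending on
the phase of $\delta$.

Take $\cos\beta=1$. In the scaling regime the slope is positive for all $s>0$ if and only
if
\begin{align}\label{gamma}
\gamma\equiv\frac p{\alpha t_0}<\gamma_m=\Big(\frac{3m}2-1-\log\frac{3m}2\Big)^{-1}\,.
\end{align}
Indeed, $X=1+\gamma\log(1+w)$ gives
\begin{align}
sU=\frac2X\Big\{1+\gamma\Big[\log(1+w)-\frac{3m}2\,\frac w{1+w}\Big]\Big\}\,.
\end{align}
The square bracket is smallest at $1+w=3m/2$, where it equals $-1/\gamma_m$. At
$\gamma=\gamma_m$ there is a stationary inflection point, and above it a false minimum.
The first few thresholds are $\gamma_2\approx1.11$, $\gamma_3\approx0.50$ and
$\gamma_4\approx0.31$. For $\cos\beta=0$ the same computation gives $\gamma<2\gamma_{2m}$.

The threshold \eqref{gamma} does not involve $|\delta|$. A bound on $|\delta|$ arises at
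finite volume from the term $6z^2/x$ in $C$. Evaluating \eqref{mono} at $w=1$ gives the
necessary condition $|\delta|^{2/m}<2\mu x(x-2)/(3pmz)$. For $m=4$, $p=1$ and the
parameters of \cite{RW} this reads $|\delta|\lesssim0.1$. The rough limit quoted there is
about ten times smaller.

\subsubsection{Parameter example}

Strong flattening requires $\gamma$ somewhat below $\gamma_m$. We choose
\begin{align}\label{ex1}
m=4\,,\qquad p=3\,,\qquad\delta=10^{-3}\,,\qquad x_0=25\,,\qquad\mu=z_0/400\,,
\end{align}
so that $\gamma=0.24$. The value of $z_0$ only normalizes $V$, and for now we set $z_0=1$.
Because $F=0$ in the vacuum, \eqref{vac} is exact and gives $\Delta=87/23$ and
$W_0=719/575$.

\begin{table}[t]
\begin{tabular}{ccccc|ccccc}
\hline\hline
\multicolumn{5}{c|}{Polynomial, Eq.~\eqref{ex1}}&
\multicolumn{5}{c}{Exponential, Eq.~\eqref{ex2}}\\
$s$&$x$&$z$&$B$&$U$&$s$&$x$&$z$&$B$&$U$\\
\hline
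1  &25.0118&0.997579&0.0148&1.971  &3  &26.8640&1.005636&0.0152&2.055\\
2  &25.1233&0.990951&0.0573&0.9284 &4  &29.0198&1.004896&0.0697&0.8335\\
3  &25.5477&0.981665&0.1225&0.5322 &5  &31.1794&0.996888&0.1618&0.4732\\
4  &26.5461&0.971174&0.2060&0.2940 &6  &33.3437&0.981988&0.2893&0.3042\\
5  &28.2386&0.959854&0.3066&0.1439 &7  &35.5142&0.960460&0.4497&0.2075\\
5.5&29.3118&0.953563&0.3640&0.09844&8  &37.6924&0.932478&0.6401&0.1455\\
6  &30.4944&0.946480&0.4272&0.06916&9  &39.8803&0.898144&0.8572&0.10245\\
6.5&31.7511&0.938283&0.4968&0.05180&9.5&40.9786&0.878607&0.9746&0.08553\\
7  &33.0507&0.928685&0.5735&0.04218&10 &42.0803&0.857487&1.0974&0.07082\\
7.5&34.3677&0.917476&0.6576&0.03702&11 &44.2957&0.810457&1.3566&0.04638\\
\hline\hline
\end{tabular}
\caption{Solutions of \eqref{real} for $z_0=1$, evaluated by hand, with $B$ and $U$ from
\eqref{B} and \eqref{slope}. Each row can be verified by substitution.}
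\label{tab}
\end{table}

Table~\ref{tab} lists points on the valley. The slope is positive throughout, and
$G-1\le0.005$. The columns also check each other: between $s=6$ and $s=7$, both the change
of $\log(B/x^3)$ and Simpson's rule for $\int U\,ds$ give $0.053$.

Inflation ends at $U\approx2$, that is, at $s\approx1$. Simpson's rule applied to
\eqref{obs} gives $N\approx19.5$, $40.2$ and $78.9$ at $s=5$, $6$ and $7$. Cubic
interpolation of the integrand gives $N\approx57$ at $s=6.5$. There the five-point central
difference is $U'=-0.0257$, and we obtain
\begin{align}\label{res1}
n_{\rm s}\approx0.973\,,\qquad r\approx0.011\,.
\end{align}
The tilt is $1.5\sigma$ from the CMB value in \eqref{data} and matches the value including
DESI. As $N$ runs from 50 to 60, $n_{\rm s}$ rises from $0.966$ to $0.975$ and $r$ falls
from $0.013$ to $0.010$.

The amplitude $A_{\rm s}=2.1\times10^{-9}$ fixes $z_0$ through
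$V=\frac32\pi^2A_{\rm s}r$. For $\alpha=2\pi/5$ we find
\begin{align}
W_0\approx4.1\times10^{-3}\,,\qquad\mu\approx8\times10^{-6}\,,\qquad
t_0\approx9.9\,,\qquad A_0\approx-10^2\,.
\end{align}
These are nearly the parameters of \cite{RW}, so the reduction of $r$ is due to the
Pfaffian. At the pivot scale $|A|$ is 22 times its vacuum value and $t$ is larger by $27\%$.

It remains to verify that the other three fields are heavy. In both halves of
Table~\ref{tab},
\begin{gather}
0.91\le W\le1.14\,,\quad zP\ge0.78\,,\quad z|P'|\le0.045\,,\quad 0<f\le0.14\,,\quad
0<C\le0.04\,,\nonumber\\
\frac{3z}x\le0.12\,,\quad 0\le\frac{3za'}x\le0.113\,,\quad-0.01\le a''\le0.34\,,\quad
|a'''|\le0.14\,.
\end{gather}
Inserting these ranges in \eqref{Q} gives
\begin{align}
Q\ge(2B+3.28)\,\xi^2-0.9\,|\xi\theta|+2.3\,\theta^2\,.
\end{align}
The kinetic form is $\xi^2+3(\theta+a'\xi)^2/x^2\le1.01\xi^2+0.01\theta^2$. Since $B\le1.36$,
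$Q$ exceeds $4B$ times this form. With $3H^2=(\alpha/x)^3B$, both squared masses thus exceed
$12H^2$. The reflection symmetry prevents these modes from mixing linearly with the
curvature perturbation.

For $t$, differentiating \eqref{Vx} gives $m_t^2\simeq(\alpha/x)^3x^2z(2z-P)$ at leading
order in $1/x$. At the pivot scale $m_t>50H$ in both examples. The single-field formulas
\eqref{obs} therefore apply.

\section{Exponential and periodic Pfaffians}\label{exp}

\subsection{Exponential Pfaffians}

\subsubsection{Motivation}

Monodromy charge changes warped volumes and can make the Pfaffian exponential in the axion
\cite{Relaxion}. This was modeled in \cite{RW} by $A=A_0e^{i\delta\Phi}$, and inflation was
found to be very difficult for $\delta\gtrsim0.1$. That analysis considered $s>0$, where
$|A|$ decays. The same potential has a second side, on which $|A|$ grows. Since $K$ and $P$
are even in $\Phi$, we can describe it by
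\begin{align}
A=A_0e^{-i\delta\Phi}\,,\qquad a'=\delta>0\,,\qquad s>0\,.
\end{align}

\subsubsection{Large-field inflation and parameter constraints}

In the scaling regime $V\propto s^2/(1+v)^3$ with $v=\delta s/\alpha t_0$. Hence
$n\equiv sU=(2-v)/(1+v)$, and there is a hilltop at $v=2$. At leading order $G=1$ and
inflation ends at $v=0$. The integral in \eqref{obs} is elementary,
\begin{align}
N=2\Big(\frac{\alpha t_0}\delta\Big)^2g(v)\,,\qquad
g(v)=-\frac{v^2}2-3v-6\log\Big(1-\frac v2\Big)\,.
\end{align}
Eliminating $\delta$, we find a one-parameter curve of predictions,
\begin{align}
r=\frac{8n^2g}{Nv^2}\,,\qquad
1-n_{\rm s}=\Big[n^2+2n+\frac{6v}{(1+v)^2}\Big]\frac g{Nv^2}\,.
\end{align}
At $v=1$ this gives $r=1.32/N$ and $n_{\rm s}=1-1.81/N$. For $N=57$,
\begin{align}
n_{\rm s}\approx0.968\,,\qquad r\approx0.023\,,\qquad\delta\approx0.15\,\alpha t_0\,.
\end{align}
Thus there is no volume-independent upper bound on $\delta$. On this curve a small $\delta$
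returns quadratic inflation, so the data bound $\delta$ from below.

For an example at finite volume we take $z_0=1$ and
\begin{align}\label{ex2}
\delta=1\,,\qquad x_0=25\,,\qquad\mu=1/400\,.
\end{align}
The vacuum is now displaced from $s=0$. There $f=s_0/200+3/25$, and $B=0$ turns \eqref{C}
into $C=2(3+f)/575$. The bracket in \eqref{slope} vanishes if $3s_0+f=600C$. Together with
\eqref{B} and \eqref{real} this fixes
\begin{align}
s_0=\frac{1176}{551}\,,\qquad\Delta=3.799622\,,\qquad W_0=1.267504\,.
\end{align}
The valley is given in Table~\ref{tab}, and its stability was checked above. Inflation ends
at $s\approx3$. We find $N\approx46.5$ at $s=9$ and $N\approx57$ at $s=9.5$, where
$U'\approx-0.0315$. Hence
\begin{align}\label{res2}
n_{\rm s}\approx0.965\,,\qquad r\approx0.029\,.
\end{align}
This satisfies the bound on $r$. The tilt is $1\sigma$ below the CMB value and $2.7\sigma$
below the value including DESI. For $\alpha=2\pi/5$ the amplitude requires
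$W_0\approx7\times10^{-3}$ and $\mu\approx1.4\times10^{-5}$.

\subsection{Periodic Pfaffians}

Threshold corrections on tori give $A=A_0\vartheta^\delta$ with a theta function
$\vartheta$ \cite{Berg}. More generally, let $\vartheta$ be any holomorphic function that is
periodic in $s$ and has no zeros near the trajectory. Put $M=\max_s(\log|\vartheta|)'$.

For small $\delta$, Section~\ref{slow} applies. The right-hand side of \eqref{mono} is then
constant over a period to leading order. False minima therefore appear near $s$ if and only
if
\begin{align}\label{per}
\delta>\delta_{\rm c}(s)=\frac{2\mu sz}{CM}
\ \xrightarrow{\ x\gg1\ }\ \frac{4\alpha t}{3sM}\,\frac{1-y}{2-y}\,,
\end{align}
where $z$ and $C$ are evaluated at $\delta=0$.

The example in \cite{RW} uses $\vartheta_3(i\Phi,q)$ with $q=0.3-0.4i$, for which
$M\approx1.2$. At $\varphi=15$, in units of $z_0$, we have $2\mu s\approx0.066$,
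$z\approx0.63$ and $C\approx0.080$. This gives $\delta_{\rm c}\approx0.4$, consistent with
the trapping found there at $\delta=1/2$.

Equation~\eqref{per} extends the criterion used in \cite{KM} to other volumes, periods and
shapes. It does not remove the obstruction found in that work, since $\delta_{\rm c}$ grows
only linearly with $\alpha t$.

\section{Summary and Outlook}\label{sum}

We have integrated out the KKLT modulus for an arbitrary holomorphic Pfaffian. For slowly
varying Pfaffians, the inequalities \eqref{stab} and \eqref{mono} decide whether the modulus
is stable and the potential monotonic. For large instanton actions and any number of moduli,
the effective theory is the restriction \eqref{Khat} of the original supergravity.

The natural measure of a one-loop correction is $\log|A/A_0|/\alpha t_0$. When it grows to a
few tenths, the volume factor flattens the potential well before destabilization. This gives
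the examples \eqref{res1} and \eqref{res2}, which satisfy the current bound on $r$ with all
other fields heavy. Both are within reach of experiments aiming at
$\sigma(r)\approx10^{-3}$ \cite{Balkenhol}.

Our predictions are at first order in slow roll. They assume the shift-symmetric K\"ahler
potential and the uplift of \eqref{model}, and we have not studied initial conditions. A
compactification with a sizable Pfaffian may also correct $K$, and such a correction would
have to be included in \eqref{Khat}. The flattening also needs $|A|$ to grow away from the
vacuum, whereas the monodromy charge of \cite{Relaxion} was taken in \cite{RW} to suppress
it. The main open task is to find a compactification with the growing behavior. For
polynomials, \eqref{gamma} indicates which degrees and powers to look for.

\end{document}
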